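# A short proof of existence for obliquely reflected BSDEs with an upper barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Zhong and Koo proved two existence theorems for systems of BSDEs with oblique reflection and an upper barrier, by two different methods. We derive both from one statement: a solution exists if and only if a supersolution does. The proof uses a single decreasing sequence of scalar equations, each with one continuous barrier. We also give short proofs of the optimal switching representation and, for 1-Lipschitz switching maps, of uniqueness. Counterexamples show that two further assertions of the original paper are false as stated.

## 1. Introduction

### 1.1 The problem

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. Stopping times take values in $[0,T]$. On vectors, $\le$, $\vee$ and $\wedge$ act componentwise. We use three spaces:

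- $\mathcal S^2$: continuous adapted processes with $\sup_t|Y(t)|\in L^2$.
- $\mathcal M^2$: predictable processes with $\|Z\|^2=E\int_0^T|Z|^2dt<\infty$.
- $\mathcal H\subset\mathcal S^2$: processes $Y(0)+\int Z\,dW+B$, where $Z\in\mathcal M^2$ and $B$ is continuous and adapted with total variation in $L^2$.

A *driver* is a predictable function $f(t,y,z)$ with $f(\cdot,0,0)\in\mathcal M^2$ and, for some constant $C$,
$$|f(t,y,z)-f(t,y',z')|\le C(|y-y'|+|z-z'|).$$

Throughout, $m\ge2$, and we assume the following.

**(A1)** $f_1,\dots,f_m$ are drivers.

**(A2)** For $i\ne j$, the function $h_{ij}(t,y)$ is continuous, and nondecreasing in $y\in\mathbb R$. For $y\in\mathbb R^m$ put $H_i(t,y)=\max_{j\ne i}h_{ij}(t,y_j)$.

**(A3)** There is no free loop: if $i_0\ne i_1\ne\dots\ne i_r=i_0$, then for all $t,y$,
$$h_{i_0i_1}(t,\cdot)\circ\dots\circ h_{i_{r-1}i_r}(t,\cdot)(y)<y.$$

**(A4)** $S\in(\mathcal S^2)^m$, $\xi\in L^2(\mathcal F_T;\mathbb R^m)$, and $H(T,\xi)\le\xi\le S(T)$.

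The problem of Tang, Zhong and Koo [TZK] is to find $Y_i\in\mathcal S^2$, $Z_i\in\mathcal M^2$ and nondecreasing $K_i^\pm\in\mathcal S^2$ with $K_i^\pm(0)=0$ such that
$$
\begin{gathered}
Y_i(t)=\xi_i+\int_t^Tf_i(s,Y_i,Z_i)\,ds+\int_t^Td(K_i^+-K_i^-)-\int_t^TZ_i\,dW,\\
H(\cdot,Y)\le Y\le S,\qquad \int_0^T(Y_i-H_i(\cdot,Y))\,dK_i^+=\int_0^T(S_i-Y_i)\,dK_i^-=0.
\end{gathered}\tag{1}
$$

Given a driver $f$, each $Y\in\mathcal H$ can be written uniquely as
$$dY=-f(t,Y,Z)\,dt-dR+Z\,dW,\qquad R(0)=0,$$
with $R$ of finite variation. We call $R$ the *$f$-regulator* of $Y$. For the $i$-th component of a vector we use $f=f_i$ unless stated otherwise. The phrase "$dR\ge0$ on $\Gamma$" means that the measure $1_\Gamma\,dR$ is a.s. nonnegative.

Call $Y\in\mathcal H^m$ a **supersolution** if
$$Y(T)\ge\xi,\qquad H(\cdot,Y)\le Y\le S,\qquad dR_i\ge0\ \text{ on }\{Y_i<S_i\}.$$
Call it a **solution** if, in addition,
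$$Y(T)=\xi,\qquad dR_i\le0\ \text{ on }\{Y_i>H_i(\cdot,Y)\}.$$
This is equivalent to (1). In one direction put $R=K^+-K^-$, and in the other take the Jordan decomposition of $R$. As in [TZK], uniqueness refers to $(Y,Z,K^+-K^-)$, which is determined by $Y$.

### 1.2 Previous results

Without the upper barrier, the system was solved by Hu and Tang [HT] by penalization, and by Hamadène and Zhang [HZ] by increasing iteration. See also [DHP], [CEK] and [K].

With the upper barrier, [TZK] assume $H(\cdot,S)\le S$ and $h_{ij}(t,y)\le y$, and prove existence in two cases.

- **Theorem 3.1 of [TZK]** treats general $h_{ij}$ and *super-regular* $S$. This means that each $S_i$ is a decreasing limit of Itô processes $dS^n=u_n\,dt+v_n\,dW$, with $u_n$ uniformly bounded and $v_n\in\mathcal M^2$. The proof iterates doubly reflected BSDEs and compares their reflecting processes. It then uses the Peng–Xu monotone limit theorem [PX], the theory of reflected BSDEs with càdlàg barriers, and a jump analysis from [HZ].
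- **Theorem 4.5 of [TZK]** treats general $S$ and $h_{ij}=y-k_{ij}$, with constants $k_{ij}>0$ satisfying the triangle inequality. The proof uses two successive penalizations and a comparison theorem for multidimensional BSDEs.

Later work extends the scope of these results. Xu [X] obtains minimal solutions for drivers that are only left-Lipschitz in $y$. Topolewski [T] allows general filtrations and $L^1$ data, for drivers independent of $z$, under a Mokobodzki condition. He also iterates doubly reflected equations, and describes his proof as more involved than that of [TZK].

### 1.3 What is new

**Theorem 1.** *Assume (A1)–(A4). If $X$ is a supersolution, there is a solution $Y\le X$.*

**Corollary 2.** *Assume (A1)–(A4) and $H(\cdot,S)\le S$. A solution exists in each of the following cases:*

*(a) $S\in\mathcal H^m$, and in particular when $S$ is super-regular;*

*(b) $h_{ij}(t,y)=y-k_{ij}$ with constants $k_{ij}\ge0$.*

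This contains both existence theorems of [TZK] at full strength. Neither the triangle inequality nor, in (a), the condition $h_{ij}(t,y)\le y$ is needed.

The proof uses none of the machinery listed in Section 1.2. Beyond textbook analysis and stochastic calculus, it uses only the basic existence theorem for a scalar equation with one continuous barrier, which [TZK] also use.

> **Theorem E** ([EKPPQ, Theorem 5.2]). Let $f$ be a driver and $\zeta\in L^2(\mathcal F_T)$. Let $L$ be continuous and adapted, with $\sup_tL^+(t)\in L^2$ and $L(T)\le\zeta$. Then there is $Y\in\mathcal H$ with $Y(T)=\zeta$ and $Y\ge L$, whose $f$-regulator is nondecreasing and moves only on $\{Y=L\}$.

Changing signs gives the version with an upper barrier and a nonincreasing regulator.

The simplification comes from iterating *downwards*. The limit is then upper semicontinuous, and its obstacle lies below each of the continuous approximating obstacles. This lets us prove uniform convergence before knowing that the limit solves any equation. Passing to the limit is then routine.

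Section 5 treats the switching problem, the game and uniqueness. It includes the uniqueness theorem for constant costs [TZK, Theorem 5.4].

Two assertions of [TZK] are not proved here, because they are false. They are uniqueness for general $h_{ij}$ (their Theorem 5.3) and the exchange of supremum and infimum in the game (part of their Theorem 5.2). Section 5 gives corrected statements, and Section 6 gives counterexamples.

**Borrowed ideas.** Monotone iteration from a supersolution is classical for quasi-variational inequalities [BL]. Decreasing penalization schemes appear for Markovian switching games in [DHM]. Following active constraints until they close a loop is the device of [DHP, HZ]. Step 4 below adapts the classical stopping-time form of Dini's argument [DM]. The strategy $\hat a$ in Section 5 is the usual one [HT, HZ, TZK], and the 1-Lipschitz condition comes from the theory without an upper barrier [HZ].

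## 2. Two lemmas

The first lemma is the standard comparison estimate. The definitions of $\mathcal H$ and of regulators apply equally on a stochastic interval $[\sigma,\tau]$, with $Y(\sigma)\in L^2$.

**Lemma 3.** *Let $Y,Y'\in\mathcal H$ on $[\sigma,\tau]$ have $f$-regulators $R,R'$, with $dR\le dR'$ on $\{Y>Y'\}$. Put $D=Y-Y'$ and $\beta=2C+C^2$. Then*
$$E\big[e^{\beta\sigma}D^+(\sigma)^2\big]\le E\big[e^{\beta\tau}D^+(\tau)^2\big].$$
*In particular, if $Y(\tau)\le Y'(\tau)$, then $Y\le Y'$ on $[\sigma,\tau]$.*

*Proof.* By the Itô–Tanaka formula, the finite variation part of $d(e^{\beta t}(D^+)^2)$ is $e^{\beta t}$ times
$$\Big[\beta(D^+)^2+1_{\{D>0\}}|Z-Z'|^2-2D^+\big(f(t,Y,Z)-f(t,Y',Z')\big)\Big]dt-2D^+d(R-R').$$
This is nonnegative, because $2CD^+|Z-Z'|\le C^2(D^+)^2+1_{\{D>0\}}|Z-Z'|^2$. The stochastic integral is a martingale, since $\sup|D|\in L^2$ and $Z-Z'\in\mathcal M^2$. For the last assertion, replace $\sigma$ by $(\sigma\vee t)\wedge\tau$. ∎

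Assumption (A3) enters only through the second lemma, which is deterministic.

**Lemma 4.** *Fix $t$ and $x,y,z\in\mathbb R^m$.*

*(a) There is no nonempty set $I$ of indices such that every $i\in I$ has some $j\in I\setminus\{i\}$ with $y_i\le h_{ij}(t,y_j)$.*

*(b) Put $G=H(t,\cdot)\wedge x$. If $G(z)\le z$ and $y=z\vee G(y)$, then $y=z$.*

*Proof.* (a) Following $i\mapsto j$ inside $I$ produces a loop. Composing the inequalities along it contradicts (A3).

(b) Let $I=\{i:y_i>z_i\}$. For $i\in I$ we have $G_i(y)=y_i>z_i\ge G_i(z)$, so $H_i(t,y)>H_i(t,z)$. An index $j$ attaining $H_i(t,y)$ therefore satisfies $y_j>z_j$ and $y_i\le h_{ij}(t,y_j)$. By (a), $I$ is empty. ∎

## 3. Proof of Theorem 1

Put $G(t,y)=H(t,y)\wedge X(t)$. Constants $c$ do not depend on $n$.

### Step 1. A decreasing sequence

Start with $L^1=X$. Given $L^n$, let $Y_i^n$ be the process from Theorem E with
$$\text{barrier }L_i^n,\qquad\text{terminal value }\xi_i\vee L_i^n(T),\qquad\text{driver }f_i(t,y,z)-n(y-S_i(t))^+.$$
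Then put $L^{n+1}=G(\cdot,Y^n)$. The $f_i$-regulator of $Y_i^n$ is $R_i^n=K_i^n-A_i^n$, where $K_i^n$ is nondecreasing and moves only on $\{Y_i^n=L_i^n\}$, and
$$dA_i^n=n(Y_i^n-S_i)^+dt.$$

Clearly $L^2\le L^1$. Suppose $L^{n+1}\le L^n$. On $\{Y_i^{n+1}>Y_i^n\}$ we have $dK_i^{n+1}=0$ and $dA_i^{n+1}\ge dA_i^n$. Lemma 3 gives $Y^{n+1}\le Y^n$, and hence $L^{n+2}\le L^{n+1}$. So both sequences decrease.

For a lower bound, let $\underline Y_i$ be given by Theorem E with driver $f_i$, terminal value $\xi_i$ and upper barrier $S_i$. On $\{\underline Y_i>Y_i^n\}$ we have $dA_i^n=0$, so Lemma 3 gives $\underline Y\le Y^n$. Hence
$$\eta:=\sup_{n,t}|Y^n(t)|\in L^2,\qquad Y^n\downarrow Y,\qquad L^n\downarrow L:=G(\cdot,Y)\le Y.$$
The limit $Y$ is progressive and has upper semicontinuous paths. Also $Y(T)=\xi\vee G(T,Y(T))$, so $Y(T)=\xi$ by (A4) and Lemma 4(b).

### Step 2. Bounds

Fix $i$ and omit it from the notation. Put $F^n=f(\cdot,Y^n,Z^n)$. Since $L^n\le X\le S$, the set $\{Y^n>X\}$ carries all of $dA^n$ and none of $dK^n$. Moreover $Y^n(T)\le X(T)$. Tanaka's formula for $(Y^n-X)^+$ therefore gives
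$$A^n(T)\le\int_0^T1_{\{Y^n>X\}}\big(F^n\,dt-Z^n\,dW+dX\big).$$
Thus $\|A^n(T)\|_{L^2}\le c(1+\|Z^n\|)$. The equation for $Y^n$ gives the same bound for $K^n(T)$. By Itô's formula for $(Y^n)^2$,
$$\|Z^n\|^2\le E\eta^2+2E\Big[\eta\Big(\int_0^T|F^n|\,dt+K^n(T)+A^n(T)\Big)\Big]\le c(1+\|Z^n\|).$$
Consequently
$$\|Z^n\|+\|F^n\|+\|K^n(T)+A^n(T)\|_{L^2}\le c.\tag{2}$$

### Step 3. The limit along stopping times

We show that, for stopping times $\tau_k\to\tau$ a.s.,
$$\liminf_kEY_i(\tau_k)\ge EY_i(\tau).\tag{3}$$

First, for any stopping times $\sigma\le\sigma'$ and any $l$,
$$EY_i(\sigma)\le E\Big[Y_i(\sigma')\vee\max_{[\sigma,\sigma']}L_i^l\Big]+c\sqrt{E(\sigma'-\sigma)},\tag{4}$$
$$EY_i(\sigma)\ge E\Big[Y_i(\sigma')\wedge\min_{[\sigma,\sigma']}S_i\Big]-c\sqrt{E(\sigma'-\sigma)}.\tag{5}$$
To get (4), take $n\ge l$ and $\rho=\inf\{s\ge\sigma:Y_i^n(s)=L_i^n(s)\}\wedge\sigma'$. The process $K_i^n$ is constant on $[\sigma,\rho]$, so
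$$EY_i^n(\sigma)\le EY_i^n(\rho)+E\int_\sigma^{\sigma'}|F_i^n|\,dt.$$
Either $\rho=\sigma'$ or $Y_i^n(\rho)\le L_i^l(\rho)$. Now use (2) and let $n\to\infty$. To get (5), stop instead when $Y_i^n\ge S_i$, so that $A_i^n$ is constant on $[\sigma,\rho]$.

*Approach from the right.* Suppose $\tau_k\ge\tau$, and put $V^k=Y(\tau_k)\vee L(\tau)$. By (4) and the bound $L_i^l\le\eta$,
$$EY_i(\tau)\le EV_i^k+E\Big[\Big(\max_{[\tau,\tau_k]}L_i^l-L_i(\tau)\Big)\wedge2\eta\Big]+c\sqrt{E(\tau_k-\tau)}.$$
Letting $k\to\infty$ and then $l\to\infty$ gives $EY_i(\tau)\le\liminf_kEV_i^k$. On the other hand, upper semicontinuity and $L\le Y$ give $(V_i^k-Y_i(\tau))^+\to0$, a.s. and in $L^1$. Together these show that $V^k\to Y(\tau)$ in $L^1$.

Along any subsequence on which this convergence is almost sure, every cluster point $z$ of the bounded sequence $Y(\tau_k)(\omega)$ satisfies
$$Y(\tau)=z\vee G(\tau,Y(\tau)),\qquad G(\tau,z)\le z.$$
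By Lemma 4(b), $z=Y(\tau)$. Every subsequence has a further subsequence of this kind, so
$$Y(\tau_k)\to Y(\tau)\ \text{ in }L^1\qquad\text{whenever }\tau\le\tau_k\to\tau.\tag{6}$$

*The upper constraint.* By (2), $E\int_0^T(Y_i-S_i)^+dt\le c/n$ for all $n$. Also $Y(T)\le S(T)$. By Fubini's theorem, for almost every $\delta>0$ we have $Y\le S$ a.s. at time $(\tau+\delta)\wedge T$. Thus (6) gives $Y(\tau)\le S(\tau)$.

*General approach.* Apply (5) with $\sigma=\tau_k$ and $\sigma'=\tau_k\vee\tau$. By (6), the right side tends to $E[Y_i(\tau)\wedge S_i(\tau)]=EY_i(\tau)$. This proves (3).

### Step 4. Uniform convergence

Fix $i$ and $\varepsilon>0$. For $p>n$ define
$$\tau_{n,p}=\inf\{t:Y_i^n(t)-Y_i^p(t)\ge\varepsilon\}\wedge T.$$
These times decrease in $p$ and increase in $n$. Hence $\tau_n=\lim_p\tau_{n,p}$ and $\tau=\lim_n\tau_n$ exist and are stopping times.

Put $\phi_l(\sigma)=E[Y_i^l(\sigma)-Y_i(\sigma)]$. By (3), $\phi_l$ is upper semicontinuous along a.s. convergent sequences of stopping times. For $l\le n<p$,
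$$\varepsilon\,P\Big(\sup_t(Y_i^n-Y_i^p)>\varepsilon\Big)\le\phi_l(\tau_{n,p}).$$
Let $p\to\infty$ and then $n\to\infty$:
$$\varepsilon\limsup_nP\Big(\sup_t(Y_i^n-Y_i)>\varepsilon\Big)\le\phi_l(\tau).$$
The right side tends to $0$ as $l\to\infty$. So $\sup_t|Y^n-Y|\to0$ in probability, then a.s. by monotonicity, and in $L^2$ by domination. In particular $Y$ is continuous, $Y\le S$, and $L^n\to L$ uniformly a.s.

### Step 5. The limit is a solution

Itô's formula for $|Y^n-Y^p|^2$ and (2) give
$$\|Z^n-Z^p\|^2\le c\,\big\|\sup_t|Y^n-Y^p|\big\|_{L^2}\to0.$$
Hence $Z^n\to Z$ in $\mathcal M^2$, and the equation gives $R^n\to R$ in $\mathcal S^2$. Pass to a subsequence along which $R^n\to R$ uniformly a.s. By (2) and Fatou's lemma, $R$ has total variation in $L^2$. Thus $Y\in\mathcal H^m$, with regulator $R$.

Now argue pathwise. On a compact interval contained in $\{Y_i>L_i\}$, we have $Y_i^n>L_i^n$ for large $n$. So $R_i^n$, and hence $R_i$, is nonincreasing there. Likewise $R_i$ is nondecreasing on each compact interval contained in $\{Y_i<S_i\}$. Both sets are relatively open, so
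$$dR_i\le0\ \text{ on }\{Y_i>L_i\},\qquad dR_i\ge0\ \text{ on }\{Y_i<S_i\}.$$

It remains to remove the truncation by $X$. On $\{Y_i>X_i\}$ we have $Y_i>L_i$ and $X_i<S_i$. There $dR_i\le0\le dR_i^X$, where $R^X$ is the regulator of $X$. Lemma 3 gives $Y\le X$. Therefore $H(\cdot,Y)\le H(\cdot,X)\le X$, so $L=H(\cdot,Y)$ and $Y$ is a solution. ∎

## 4. Proof of Corollary 2

**(a)** If $S\in\mathcal H^m$, then $S$ itself is a supersolution.

Suppose that $S_i$ is super-regular, with $S^n\downarrow S_i$ and $dS^n=u_n\,dt+v_n\,dW$. Since $S_i\le S^n\le S^1$, we have $S^n(t)\to S_i(t)$ in $L^2$. The $u_n$ are bounded in $\mathcal M^2$, and by the Itô isometry so are the $v_n$. A weak limit point $(u,v)$ satisfies $dS_i=u\,dt+v\,dW$. So $S_i\in\mathcal H$.

**(b)** Consider the driver
$$g(t,y,z)=\max_j|f_j(t,0,0)|+C\big(|S(t)|+y^-+|z|\big).$$
It is nonincreasing in $y$, and $g\ge f_i$ when $y\le S_i(t)$. Let $X_i$ be given by Theorem E with driver $g$, terminal value $\xi_i$ and upper barrier $S_i$. On $\{X_i<S_i\}$ its $f_i$-regulator has differential $(g-f_i)\,dt\ge0$.

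Since $k_{ij}\ge0$ and $g$ is nonincreasing in $y$, the $g$-regulator of $X_j-k_{ij}$ is nonincreasing. On $\{X_j-k_{ij}>X_i\}$ we have $X_i<S_j-k_{ij}\le S_i$, so the $g$-regulator of $X_i$ does not move there. Also $\xi_j-k_{ij}\le\xi_i$. Lemma 3 gives $X_j-k_{ij}\le X_i$. Thus $X$ is a supersolution. ∎

## 5. Optimal switching, the game, and uniqueness

Fix $(t,i)$ and set $h_{jj}(s,y)=y$. A *strategy* $a$ consists of:

- stopping times $t=\theta_0\le\theta_1\le\cdots$, a.s. equal to $T$ from some random index on;
- $\mathcal F_{\theta_k}$-measurable modes $\alpha_k$, with $\alpha_0=i$ and, for $k\ge1$, $\alpha_k\ne\alpha_{k-1}$ exactly when $\theta_k<T$.

We use the right-continuous mode process: $a(s)=\alpha_k$ on $[\theta_k,\theta_{k+1})$, and $a(T)=\lim_k\alpha_k$.

As in [TZK], the *switched reflected equation* is read interval by interval. A solution is a family $U^k\in\mathcal H$ on $[\theta_k,\theta_{k+1}]$, with $\sup_{k,s}|U^k(s)|\in L^2$, such that:

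1. $U^k\le S_{\alpha_k}$, and the $f_{\alpha_k}$-regulator of $U^k$ is nonincreasing and moves only on $\{U^k=S_{\alpha_k}\}$;
2. $U^k(\theta_{k+1})=h_{\alpha_k\alpha_{k+1}}(\theta_{k+1},U^{k+1}(\theta_{k+1}))$;
3. $U^k(T)=\xi_{a(T)}$ for all large $k$.

Its payoff is $U^a=U^0(t)$.

In the *game*, an opponent chooses a stopping time $\tau\ge t$. Replace $\theta_k$ by $\theta_k\wedge\tau$, and replace $\alpha_k$ by $a(\tau)$ on $\{\theta_k>\tau\}$. Condition 1 is replaced by the requirement that the regulators vanish. Condition 3 becomes
$$U^k(\tau)=S_{a(\tau)}(\tau)1_{\{\tau<T\}}+\xi_{a(T)}1_{\{\tau=T\}}\quad\text{for all large }k.$$
The payoff is $U^{a,\tau}=U^0(t)$.

Theorem 5.2 of [TZK] assumes that these equations are solvable. The inequalities below hold for every solution that exists.

Given a solution $Y$ of (1), define $\hat a$ by
$$\theta_{k+1}=\inf\{s\ge\theta_k:Y_{\alpha_k}(s)=H_{\alpha_k}(s,Y(s))\}\wedge T.$$
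On $\{\theta_{k+1}<T\}$, let $\alpha_{k+1}$ be the least index attaining the maximum in $H_{\alpha_k}$. For any strategy $a$, put
$$\tau(a)=\inf\{s\ge t:Y_{a(s)}(s)=S_{a(s)}(s)\}\wedge T.$$

**Theorem 5.** *Assume (A1)–(A4), and let $Y$ be a solution.*

*(a) $\hat a$ is a strategy. The family $(Y_{\alpha_k})$ solves the switched equation for $\hat a$ and the game equation for $(\hat a,\tau(\hat a))$. In both cases its payoff is $Y_i(t)$.*

*(b) Suppose every $h_{jl}$ is 1-Lipschitz in $y$, as is the case for constant costs. Then for all $a$ and $\tau$,*
$$U^a\le Y_i(t),\qquad U^{a,\tau(a)}\le Y_i(t)\le U^{\hat a,\tau},$$
*and $Y$ is the only solution of (1).*

*(c) For general $h_{jl}$, suppose $S\in\mathcal H^m$ and $H(\cdot,S)\le S$, and let $Y$ be the solution constructed from $X=S$. Then $U^a\le Y_i(t)$ for all $a$, and $Y$ is the greatest solution of (1).*

Thus $Y_i(t)=\max_aU^a$ in (b) and (c). In (b) we also have $Y_i(t)=\max_a\operatorname{ess\,inf}_\tau U^{a,\tau}$, over any class of strategies that contains $\hat a$ and for which the game equations are solvable.

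*Proof.* (a) Suppose that on some path $\theta_k<T$ for all $k$, and let $\theta=\lim\theta_k$. If a switch $j\to l$ occurs infinitely often, continuity gives $Y_j(\theta)=h_{jl}(\theta,Y_l(\theta))$. The set of modes visited infinitely often then contradicts Lemma 4(a). So $\hat a$ is a strategy.

Condition 2 holds by construction. On $[\theta_k,\theta_{k+1})$ we have $Y_{\alpha_k}>H_{\alpha_k}(\cdot,Y)$. Hence $dR_{\alpha_k}\le0$ there, with equality on $\{Y_{\alpha_k}<S_{\alpha_k}\}$. This gives condition 1, and shows that the regulators vanish before $\tau(\hat a)$.

The terminal conditions follow from $Y(T)=\xi$ and from the fact that, for every $a$, right-continuity gives $Y_{a(s)}(s)=S_{a(s)}(s)$ at $s=\tau(a)$ on $\{\tau(a)<T\}$.

(b) Consider two families $U^k,\tilde U^k$ along the same, possibly stopped, strategy, both dominated by a square-integrable variable. Suppose that:

- their regulators satisfy $dR^k\le d\tilde R^k$ on $\{U^k>\tilde U^k\}$;
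- condition 2 holds with $\le$ for $U$ and with $\ge$ for $\tilde U$;
- the terminal value of $U$ is at most that of $\tilde U$.

Since $h$ is nondecreasing and 1-Lipschitz, $(U^k-\tilde U^k)^+\le(U^{k+1}-\tilde U^{k+1})^+$ at time $\theta_{k+1}$. By Lemma 3, the numbers
$$E\big[e^{\beta\theta_k}(U^k-\tilde U^k)^+(\theta_k)^2\big]$$
are nondecreasing in $k$. They tend to $0$ by dominated convergence. Hence $U^0(t)\le\tilde U^0(t)$.

Along any strategy, $(Y_{\alpha_k})$ satisfies condition 2 with $\ge$. We apply the comparison three times.

- For $U^a\le Y_i(t)$, take $\tilde U^k=Y_{\alpha_k}$. On $\{U^k>Y_{\alpha_k}\}$ we have $Y_{\alpha_k}<S_{\alpha_k}$, so $d\tilde R^k\ge0$.
- For $U^{a,\tau(a)}\le Y_i(t)$, take the same $\tilde U$. Before $\tau(a)$ we have $d\tilde R^k\ge0$, and the terminal values agree.
- For $Y_i(t)\le U^{\hat a,\tau}$, take $U^k=Y_{\alpha_k}$, and use (a) and $Y\le S$.

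If $Y'$ is another solution, then (a) shows that $Y_i'(t)$ is a payoff $U^a$. So $Y'\le Y$, and by symmetry $Y'=Y$.

(c) Let $(U^k)$ solve a switched equation. We show by induction on $n$ that $U^k\le Y_{\alpha_k}^n$ for all $k$. For $n=1$ this follows from $Y^1\ge L^1=S$.

Assume it for $n$. On $\{\theta_{k+1}<T\}$, conditions 1 and 2 give, at time $\theta_{k+1}$,
$$U^k\le H_{\alpha_k}(\cdot,Y^n)\wedge S_{\alpha_k}=L_{\alpha_k}^{n+1}\le Y_{\alpha_k}^{n+1}.$$
On $\{\theta_{k+1}=T\}$ we have $U^k(T)=\xi_{\alpha_k}\le Y_{\alpha_k}^{n+1}(T)$. On $\{U^k>Y_{\alpha_k}^{n+1}\}$ we have $dA_{\alpha_k}^{n+1}=0$. Lemma 3 completes the induction.

Letting $n\to\infty$ gives $U^a\le Y_i(t)$. By (a), every solution lies below $Y$. ∎

## 6. Counterexamples

In each example $m=2$ and $h_{12}=h_{21}=h$, where $h$ is continuous, strictly increasing and satisfies $h(y)\le y-1$. With $h_{ii}(y)=y$, Hypotheses 1, 2, 3 and 5 of [TZK] all hold. (Hypothesis 5 is their strict triangle inequality, which here reads $h(h(y))<y$.) Assumption (A4) and $H(S)\le S$ also hold. We take $d=1$.

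### Example 1. Uniqueness fails for general switching maps

Take
$$h(y)=\min(2y,y-1),\qquad T=1,\qquad\xi=0,\qquad S\equiv(1,1).$$
Let $t_n=1-1/n$, let $s_n$ be the midpoint of $[t_n,t_{n+1}]$, and put $\ell_n=t_{n+1}-s_n$. Define
$$B_n=\{W(s_n)>W(t_n)\},\qquad E_0=\Omega,\qquad E_n=B_1\cap\dots\cap B_n,\qquad M_n(t)=2P(B_n\mid\mathcal F_t).$$

In stage $n$, let $(p,q)=(1,2)$ if $n$ is odd and $(p,q)=(2,1)$ if $n$ is even. Put $f_p=-6\cdot1_{E_n}/\ell_n$ on $(s_n,t_{n+1}]$, and let the drivers vanish otherwise. They do not depend on $(y,z)$, and
$$\|f\|^2=36\sum_n2^{-n}/\ell_n<\infty.$$

For any $w\in[1,2]$, set $Y(1)=0$ and
$$
(Y_p,Y_q)(t)=\begin{cases}
-1_{E_{n-1}}M_n(t)\,(2w,\ w),&t\in[t_n,s_n],\\[2pt]
-1_{E_n}\big(\min\{4w,\ w+6(t_{n+1}-t)/\ell_n\},\ 2w\big),&t\in[s_n,t_{n+1}].
\end{cases}
$$

The pieces match at $s_n$ because $4w\le w+6$. They match at $t_{n+1}$ because $p$ and $q$ are then exchanged. Almost surely some $B_n$ fails, after which $Y=0$. So $Y$ is bounded and continuous. It satisfies $Y\le0$, $Y_1\ge2Y_2$ and $Y_2\ge2Y_1$, and hence $H(Y)\le Y\le S$.

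On $[t_n,s_n]$, $Y$ is a martingale whose increment has second moment $5w^22^{1-n}$, which is summable. On $[s_n,t_{n+1}]$, the only regulator that moves is $R_p$. It moves on $E_n$ while $Y_p=-4w=h(Y_q)$, and there $dR_p=-f_p\,dt\ge0$. The regulators have total variation at most $6\sum_n1_{E_n}\in L^2$.

So every $w\in[1,2]$ gives a solution for the same data, with $Y(0)=-(2w,w)$. This disproves [TZK, Theorem 5.3]. It also shows that uniqueness for general $H$, which [T] leaves unproved, fails.

### Example 2. The stopper must be allowed to react

Theorem 5.2 of [TZK] also asserts that $Y_i(t)=\operatorname{ess\,inf}_\tau\operatorname{ess\,sup}_aU^{a,\tau}$. Take $T=2$, $h(y)=y-1$, and
$$f_1=0,\qquad f_2=1_{[0,1]}(t),\qquad S(t)=(|t-1|,\ 2-t),\qquad\xi=S(2).$$
The solution is $Y(t)=((t-1)^+,(1-t)^+)$, so $Y_1(0)=0$.

Start in mode 1 at time 0 and fix any stopping time $\tau$. Never switching pays $E|\tau-1|$. Switching once, at time 0, pays $1-E(\tau-1)^+$. These payoffs sum to at least 1, so
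$$\inf_\tau\sup_aU^{a,\tau}\ge\tfrac12>Y_1(0).$$
Thus the dependence of $\tau(a)$ on $a$ in Theorem 5(b) is necessary.

### Example 3. General switching maps require a condition on the barrier

Choose a smooth function $\kappa$ with $1\le\kappa\le2$ and $|\kappa'|\le\frac12$, oscillating so fast at infinity that $E\int_0^T|\kappa''(W)|\,dt=\infty$. Take
$$h(y)=y-\kappa(y),\qquad f=0,\qquad S=(h(W),W),\qquad\xi=S(T).$$

For any solution, Lemma 3 gives $W\le Y_2$, so $Y_2=W$. The constraints then force $Y_1=h(W)$, which is not in $\mathcal H$. So there is no solution.

Hence the restrictions in Corollary 2(a) and (b) cannot both be dropped. Moreover, this $S$ is an Itô process whose drift is bounded on each path. The bound on $u_n$ in the definition of super-regularity must therefore be read as a uniform bound, as we have done, and not merely as pathwise finiteness.
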